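\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{array,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Adjacent crossings on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erickson asked whether the strong Hanani--Tutte theorem holds on a
surface when every two adjacent edges of the drawing lie in a common
disk.  We show that the answer is no on every orientable surface of
genus at least four.  The same hypothesis does force an embedding when
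independent edges are disjoint.  We also prove that the crossing number
is unchanged if each crossing of adjacent edges is counted with weight
$\frac12$ on an arbitrary surface, or with weight $\frac13$ on the
sphere.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{se:intro}

Let $G$ be a graph drawn on a closed surface $S$.  Two edges are
\dfn{adjacent} if they share a vertex and \dfn{independent} otherwise,
and we apply the same words to their crossings.  The drawing is
\dfn{independently even} if any two independent edges cross an even
number of times.  This paper concerns three questions about whether
adjacent crossings can be ignored:
\begin{itemize}
\item[(Q1)] Suppose that the drawing is independently even, and that the
union of any two adjacent edges lies in a disk.  Must $G$ embed in $S$?
\item[(Q2)] Suppose that the drawing has no independent crossings at
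all.  Must $G$ embed in $S$?
\item[(Q3)] Suppose that $S$ is the sphere and the drawing has $k$
independent crossings.  Can $G$ be redrawn with at most $k$ crossings in
total?
\end{itemize}
Question (Q1) is due to Erickson.  It was published, along with (Q2), by
Fulek and Kyn\v{c}l \cite[Section 5]{FK}.  Question (Q3) goes back to
Tutte \cite{T}.  We settle (Q1) in the negative.  We do not settle (Q2)
or (Q3), but we prove a partial result on each.

At first sight an adjacent crossing is easy to remove.  If $uv$ and $uw$
cross at $x$, one exchanges their arcs from $u$ to $x$.  The trouble is
that an edge $vz$ might have crossed $uv$ between $u$ and $x$.  After the
exchange it crosses $uw$ instead, and so an adjacent crossing has become
an independent one.

\medskip

To state the answer to (Q1), define the \dfn{$r$-ball} about a vertex to
be the union of all paths of length at most $r$ that start there.  Call
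a drawing \dfn{$r$-flat} if the image of every $r$-ball lies in a disk.
A $1$-flat drawing already satisfies Erickson's condition.  Write $M_g$
for the orientable surface of genus $g$.

\begin{thm}
\label{th:erickson}
For every $g\geq 4$ and every $r\geq 1$ there is a graph that has an
$r$-flat, independently even drawing on $M_g$ but does not embed in
$M_g$.
\end{thm}

The reason is that flatness can always be arranged by subdividing.  Let
$G^{(r)}$ be the graph obtained from $G$ by placing $2r$ new vertices on
each edge.

\begin{thm}
\label{th:localize}
Let $S$ be any closed surface and let $r\geq 1$.  If $G$ has an
independently even drawing on $S$, then $G^{(r)}$ has an $r$-flat,
independently even drawing on $S$.
\end{thm}

One says that the \dfn{strong Hanani--Tutte theorem} holds on $S$ if
every graph with an independently even drawing on $S$ embeds in $S$.

\begin{cor}
\label{co:equiv}
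The answer to (Q1) is yes for a surface $S$ if and only if the strong
Hanani--Tutte theorem holds on $S$.
\end{cor}

\subsection{Drawings with no independent crossings}
Erickson's condition is of real use once ``crossing evenly'' is replaced
by ``disjoint''.  Let $x$ be a crossing of two edges having a common
vertex $u$.  Their arcs from $u$ to $x$ form a loop, and we call $x$
\dfn{inessential} if this loop is null-homotopic in $S$.  When two
adjacent edges lie in a disk, all of their crossings are inessential.

\begin{thm}
\label{th:inessential}
Suppose that $G$ is drawn on $S$ with no independent crossings, and that
every adjacent crossing is inessential.  Then $G$ embeds in $S$.  The
embedding can be chosen so that the vertices stay where they are and
each edge stays in its homotopy class relative to its ends.
\end{thm}

Thus the hypotheses of (Q1) and (Q2) together do give an embedding, on
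every surface.

\subsection{Counting crossings}
For a drawing $D$, let $\ind(D)$ and $\adj(D)$ be the numbers of
independent and adjacent crossings.  The \dfn{crossing number}
$\cro_S(G)$ is the least value of $\ind(D)+\adj(D)$ over all drawings of
$G$ on $S$.  Question (Q3) asks whether the second summand can be dropped
when $S=S^2$.  We show that two thirds of it can.

\begin{thm}
\label{th:weights}
Let $D$ be any drawing of a graph $G$ on a closed surface $S$.
\begin{enumerate}[(a)]
\item One has $\cro_S(G)\leq \ind(D)+\frac12\adj(D)$.
\item If $S$ is the sphere then $\cro_S(G)\leq \ind(D)+\frac13\adj(D)$.
\end{enumerate}
Both inequalities are strict when $\adj(D)>0$.
\end{thm}

There is no restriction here on how often two edges cross, or on the
order in which they do so.  For the proof we associate to every edge $e$
a new drawing, in which the edges adjacent to $e$ run alongside $e$
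instead of crossing it.  Any one of these drawings may be much worse
than $D$, but we show that on average they are better.

\begin{remark}
We do not claim that the constants in Theorem~\ref{th:weights} are the
best possible.  A positive answer to (Q3) would say that the constant in
(b) can be taken to be zero.
\end{remark}

\subsection{History}
\label{se:history}
On the sphere, the strong Hanani--Tutte theorem comes from \cite{H} and
\cite{T}.  It was extended to the projective plane by Pelsmajer,
Schaefer and Stasi \cite{PSSt}, with a second proof in \cite{CKPPT}, and
to the torus by Fulek, Pelsmajer and Schaefer \cite{FPS}.  So (Q1) and
(Q2) have positive answers on those three surfaces.

Fulek and Kyn\v{c}l \cite{FK} showed that the theorem fails on $M_g$ for
$g\geq 4$.  Their drawing on $M_4$ has three pairs of adjacent edges whose
unions contain non-contractible curves, and Erickson's question was
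whether every counterexample must have such a pair.  Our examples are
subdivisions of theirs, and the proof that they do not embed is entirely
taken from \cite{FK}.  The edge--vertex switches that we use are
standard, and so is the fact that the existence of an independently even
drawing is unaffected by subdivision.  What we add is the simple
observation that the necessary repairs can be confined to small disks
about the original vertices.

Question (Q2) is closely related to the remaining case of a conjecture of
Schaefer \cite[Conjecture 3.3]{S1}, as explained in
\cite[Section 5]{FK}.  Theorem~\ref{th:inessential} gives a sufficient
condition for a drawing to be homotopic to an embedding.  The general
problem of recognizing such drawings is studied in \cite{CDD} and
\cite{D}.

Tutte regarded adjacent crossings as easy to eliminate.  Pach and T\'oth
\cite{PT} pointed out that discounting them might change the various
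crossing numbers; see also the survey \cite{S2}.  For the odd crossing
number this really happens \cite{FPSS}.  In the setting of (Q3), a theorem
of Pelsmajer, Schaefer and \v{S}tefankovi\v{c} \cite{PSS} gives a
redrawing with at most $\binom{2k}{2}$ crossings.  Rerouting one edge
alongside another is a familiar device in all of this work.  The point
of Section~\ref{se:weights} is to compare such reroutings over all edges
at once.

\subsection{Organization of the paper}
Section~\ref{se:background} sets up two local operations on drawings.
The first is used in Section~\ref{se:erickson} to answer (Q1).  The second
is used in Section~\ref{se:inessential} to prove
Theorem~\ref{th:inessential}, and again in Section~\ref{se:weights} to
prove Theorem~\ref{th:weights}.  The last three sections can be read in
any order.

\subsection{Notation and terminology}
Graphs are finite, without loops or multiple edges.  Surfaces are closed
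and connected, and need not be orientable.  A disk is a closed
topological disk, and everything is piecewise linear.  In a \dfn{drawing}
the vertices are distinct points and the edges are simple arcs having no
vertex in their interiors.  The interiors of two edges meet in finitely
many points, each a transverse crossing, and no three interiors have a
common point.  If $x$ and $y$ are points of an edge $e$, then $e[x,y]$ is
the closed subarc between them.  Two edges form an \dfn{odd pair} if they
cross an odd number of times.


\section{Background and basic constructions}
\label{se:background}

Here we describe the two ways in which drawings will be modified.

\subsection{Switches}
The first operation pulls an edge over a vertex.  We need to know that
this can be done inside a prescribed disk.  Say that an edge is
\dfn{neat} in a disk $B$ if it meets $B$ in a single arc, and this arc
lies in the interior of $B$ except possibly for one of its ends.

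\begin{lemma}
\label{le:switch}
Let $a$ be an edge that is neat in $B$, and let $x$ be a vertex in the
interior of $B$ that is not an end of $a$.  Then $a$ can be redrawn inside
$B$, remaining neat, so that the parity of its number of crossings with
another edge $b$ changes if and only if $x$ is an end of $b$.
\end{lemma}

\begin{proof}
Draw a small circle about $x$ that meets each edge at $x$ once and meets
no other edge.  The complement of $a$ in the interior of $B$ is connected.
So there is a simple arc $\gamma$ in the interior of $B$, running from $a$
to the circle, that meets these two only at its ends.  We may assume
that $\gamma$ avoids all vertices and crossings and is transverse to the
edges.  Replace a short piece of $a$ by a path that goes out along one
side of $\gamma$, around the circle, and back along the other side.  Each
crossing of $\gamma$ with an edge produces two new crossings with that
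edge, and the circle produces one with each edge at $x$.
\end{proof}

We refer to this as \dfn{switching $a$ over $x$}.

\subsection{Lanes}
\label{se:lanes}
The second operation makes edges run alongside a given edge $e=uv$.
Thicken $e$ to a thin bigon $N$ having its corners at $u$ and $v$.  We
choose $N$ so that it contains no other vertex, and so that away from
the corners the other edges meet $N$ only in disjoint short arcs, one
passing through each crossing on $e$.  Call these arcs the \dfn{rungs}.
The edge $e$ divides $N$ into two disks $N^+$ and $N^-$, and the rung
through a crossing $x$ has ends $x^+\in \partial N^+$ and
$x^-\in\partial N^-$.  Put $u^{\pm}=u$ and $v^{\pm}=v$.

Suppose that each of $x$ and $y$ is either a crossing on $e$ or an end of
$e$, with $x\neq y$ and $\{x,y\}\neq\{u,v\}$.  A \dfn{lane} from $x$ to $y$
in $N^+$ is an arc from $x^+$ to $y^+$ through the interior of $N^+$, and
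likewise for $N^-$.  We say that two lanes \dfn{alternate} if they lie in
the same half of $N$ and their ends give four distinct points that
interlace along $e$.

\begin{lemma}
\label{le:lanes}
Any finite family of lanes, no two of which have a common end other than
$u$ or $v$, can be drawn so that the following hold.
\begin{enumerate}[(a)]
\item Two lanes cross once if they alternate, and otherwise do not
cross.
\item A lane from $x$ to $y$ crosses the rung through $z$ once if $z$ lies
strictly between $x$ and $y$ on $e$, and otherwise does not cross it.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $N^+$ with a Euclidean half-disk so that $e$ is the semicircle,
the points $x^+$ lie on the diameter, and the half-rungs are
perpendicular to the diameter.  Draw each lane as a semicircle, and
perturb slightly to remove triple points.  Do the same in $N^-$.
\end{proof}


\section{Erickson's question}
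\label{se:erickson}

Subdividing a drawing does not keep it independently even, because an
odd pair of adjacent edges may turn into an odd pair of independent
ones.  We will correct this by passing the odd pair down the subdivided
edges until it reaches their common vertex.

\begin{proof}[Proof of Theorem~\ref{th:localize}]
Start with an independently even drawing of $G$.  About each vertex $v$
choose a small disk $B_v$ that contains no crossings and meets the
drawing only in initial arcs of the edges at $v$.  Take these disks to be
pairwise disjoint.  For each edge $e$ and each end $v$ of $e$, place $r$
new vertices on $e$ in the interior of $B_v$.  This gives a drawing of
$G^{(r)}$.  Each edge of $G$ has been divided into $2r$ \dfn{short} edges,
which lie in the disks, and one \dfn{long} edge.  Every edge of $G^{(r)}$
that meets $B_v$ is neat in $B_v$.

At this stage only long edges have crossings.  Two of them can form an
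odd pair only when they come from adjacent edges $e$ and $f$ of $G$.  Take
such a pair, and let $v$ be the common vertex of $e$ and $f$.  Starting at
$v$, let $x_1,\dots,x_r$ be the first $r$ new vertices on $e$ and let
$e_1,\dots,e_{r+1}$ be the first $r+1$ edges.  Thus $e_{r+1}$ is long, and
the edges at $x_i$ are exactly $e_i$ and $e_{i+1}$.  Define
$y_1,\dots,y_r$ and $f_1,\dots,f_{r+1}$ in the same way along $f$.

Working inside $B_v$, switch $e_{r+1}$ over each of $y_1,\dots,y_r$.  For
$2\leq j\leq r$ the parity of the pair $\{e_{r+1},f_j\}$ changes twice.  So
the pairs whose parity has changed are
\[ \{e_{r+1},f_{r+1}\}\quad\text{and}\quad \{e_{r+1},f_1\}. \]
Next switch $f_1$ over each of $x_1,\dots,x_r$, again inside $B_v$.  This
changes the parity of
\[ \{e_{r+1},f_1\}\quad\text{and}\quad \{e_1,f_1\} \]
and of no other pair.  Altogether the two long edges now cross evenly,
and the only new odd pair is $\{e_1,f_1\}$.  These two edges are adjacent.

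Switching preserves neatness, so we may repeat the process for every odd
pair of long edges.  The result is an independently even drawing of
$G^{(r)}$ that agrees with the original drawing outside the disks $B_v$.

It remains to check flatness.  If a long edge belongs to the $r$-ball
about a vertex $z$, then one of its ends is within distance $r-1$ of $z$.
Ends of two different long edges are at distance at least $2r$ from each
other, so an $r$-ball contains at most one long edge.  If it contains
none, then being connected it lies in a single disk $B_v$.  If it contains
the long edge coming from $uv$, then it lies in the union of $B_u$, $B_v$,
and that edge.  This union consists of two disjoint disks joined by a
simple arc, and a regular neighborhood of it is a disk.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:equiv}]
The strong Hanani--Tutte theorem on $S$ clearly gives a positive answer
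to (Q1).  Conversely, assume that (Q1) has a positive answer on $S$ and
let $G$ have an independently even drawing there.  By
Theorem~\ref{th:localize}, the graph $G^{(1)}$ has one that is $1$-flat.
Two adjacent edges belong to the $1$-ball about their common vertex, so
this drawing satisfies the hypothesis of (Q1).  Hence $G^{(1)}$ embeds in
$S$, and therefore so does $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:erickson}]
Fulek and Kyn\v{c}l prove that for every $g\geq 4$ there is a graph $K$
having an independently even drawing on $M_g$ but no embedding in $M_g$.
The case $g=4$ is the main theorem of \cite{FK}, and the others are in
\cite[Section 4]{FK}.  The graph $K^{(r)}$ is homeomorphic to $K$, so it
does not embed in $M_g$ either.  Theorem~\ref{th:localize} supplies the
required drawing.
\end{proof}

\begin{remark}
The switches above make independent edges cross, though evenly.  For
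this reason the construction says nothing about (Q2).  Indeed, if one
could obtain a $1$-flat drawing of $G^{(1)}$ with no independent crossings,
then $G$ would embed by Theorem~\ref{th:inessential}.
\end{remark}


\section{Removing inessential crossings}
\label{se:inessential}

In this section we prove Theorem~\ref{th:inessential}.  Call a drawing
\dfn{tame} if it has no independent crossings and all of its adjacent
crossings are inessential.  The theorem follows by induction from the
next result.

\begin{prop}
\label{pr:clear}
If a tame drawing has a crossing, then there is a tame drawing of the
same graph with fewer crossings.  It has the same vertices, and its edges
are homotopic to the old ones relative to their ends.
\end{prop}

Let $\tilde S\to S$ be the universal cover.  It is a sphere or a plane,
and in both cases we regard it as a subset of $S^2$.  We will use the
following restatement of the definition.  Let $x$ be a crossing of edges
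$f$ and $g$ with common vertex $w$, and lift $f$ and $g$ through one point
lying over $x$.  Then $x$ is inessential if and only if the two lifts
contain the same lift of $w$.

\begin{proof}[Proof of Proposition~\ref{pr:clear}]
Pick an edge $e=uv$ that has a crossing, and a lift $\tilde e$ with ends
$\tilde u$ and $\tilde v$.  Let $F$ be the set of edges that cross $e$.
Each $f\in F$ has exactly one of $u$ and $v$ as an end.  Call this the
\dfn{near} end of $f$, and the other the \dfn{far} end.  Let $\tilde f$ be
the lift whose near end is $\tilde u$ or $\tilde v$.  Since the drawing is
tame, every crossing of $f$ with $e$ lifts to a crossing of $\tilde f$ with
$\tilde e$.

\medskip

\noindent{\it Step 1: choosing the parts to be redrawn.}
Let $X$ be the universal cover of the annulus
$S^2-\{\tilde u,\tilde v\}$.  Identify $X$ with $\R\times(0,1)$ so that the
preimage of the interior of $\tilde e$ is $\Z\times(0,1)$.  Put
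\[ X_-=(-\infty,0]\times(0,1),\qquad X_0=(0,1)\times(0,1),\qquad
X_+=[1,\infty)\times(0,1). \]
Then $X_0$ maps homeomorphically onto $S^2-\tilde e$.  Choose a bigon $N$
for $e$ as in Section~\ref{se:lanes}, and lift it along $\tilde e$.  Name
its halves so that, when they are viewed in $X_0$, the half $N^-$ borders
$X_-$ and the half $N^+$ borders $X_+$.

For each $f\in F$, remove the near end from $\tilde f$ and lift what
remains to $X$ so that the far end lies in $X_0$.  The crossings with $e$
cut $f$ into pieces.  We \dfn{keep} a piece if the interior of its lift
lies in $X_0$; in particular, we keep the piece containing the far end.
A maximal run of pieces that are not kept will be called an
\dfn{excursion}.  The lift of an excursion lies entirely in $X_-$ or
entirely in $X_+$, and we call the excursion negative or positive
accordingly.  Each end of an excursion is either a crossing with $e$ or
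the near end of $f$.  If a negative excursion ends at a crossing $x$, then
the kept piece that adjoins it leaves $N$ at $x^-$.  Similarly, the kept
piece adjoining a positive excursion leaves at $x^+$.

\medskip

\noindent{\it Step 2: alternating excursions cross.}
Take two negative excursions whose ends give four distinct points that
interlace along $e$.  For some $n$ both lifts lie in $[-n,0]\times(0,1)$.
Adding one point for $\tilde u$ and one for $\tilde v$ turns this set into
a closed disk.  The two excursions become arcs in this disk with
interlacing ends on its boundary, so they intersect.  This gives a
crossing of the corresponding lifts $\tilde f$ and $\tilde g$, lying on the
two excursions.  Edges are simple arcs, so $f\neq g$.  The same argument
applies to two positive excursions.

\medskip

\noindent{\it Step 3: redrawing.}
Replace each negative excursion by a lane in $N^-$ with the same ends, and
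each positive excursion by a lane in $N^+$ with the same ends.  Trim the
kept pieces where they enter $N$.  By the last observations in Step 1,
the lanes and kept pieces of $f$ fit together into a path $f'$ joining the
ends of $f$.  Draw all the lanes as in Lemma~\ref{le:lanes}.  By Step 2 no
two lanes of $f'$ alternate, so $f'$ is a simple arc.

Every rung belonged to an edge of $F$ and has now been erased.  So $e$ has
no crossings, and the only new crossings are between alternating lanes.
By Step 2, each of these can be matched with an old crossing between the
two corresponding excursions.  Those old crossings have been erased, and
different pairs of excursions give different crossings.  It follows that
the total number of crossings has gone down.  It also follows that two
edges cross in the new drawing only if they crossed in the old one, so
there are still no independent crossings.

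\medskip

\noindent{\it Step 4: the new drawing is tame.}
The path $f'$ has a lift $\tilde f'$ made from the kept pieces of
$\tilde f$ and from lanes alongside $\tilde e$.  This lift has the same ends
as $\tilde f$.  Hence $f'$ is homotopic to $f$ relative to its ends, and
every surviving old crossing is still inessential.

Finally, suppose that a lane of $f'$ crosses a lane of $g'$.  This crossing
lifts to a crossing of $\tilde f'$ with $\tilde g'$.  By Step 2 the arcs
$\tilde f$ and $\tilde g$ crossed, so by tameness they contain the same
lift of the common vertex of $f$ and $g$.  The same is then true of
$\tilde f'$ and $\tilde g'$, and so the new crossing is inessential.
\end{proof}


\section{Counting adjacent crossings with a smaller weight}
\label{se:weights}

We turn to Theorem~\ref{th:weights}.  Throughout this section, either $S$
is arbitrary and $\lambda=\frac12$, or $S=S^2$ and $\lambda=\frac13$.  Give
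each independent crossing weight $1$ and each adjacent crossing weight
$\lambda$, and put
\[ \wt(D)=\ind(D)+\lambda\adj(D). \]

\subsection{Rerouting along an edge}
Fix a drawing $D$.  Call two edges \dfn{partners} if they are adjacent and
cross each other.  Suppose that $e$ and $f$ are partners with common vertex
$u$.  Let $p(e,f)$ be the last crossing with $e$ that one meets on
traveling along $f$ from $u$, and set
\[ A(e,f)=e[u,p(e,f)],\qquad R(e,f)=f[u,p(e,f)]. \]
The letters stand for ``added'' and ``removed''.  The arc $R(f,e)$ is a
subarc of $e$ that starts at $u$ and contains every crossing of $e$ with
$f$.  In particular,
\begin{equation}
\label{eq:contain}
A(e,f)\subseteq R(f,e). \tag{$*$}
\end{equation}

For each edge $e=uv$ we now define a drawing $D_e$.  Choose a bigon $N$ for
$e$.  For every partner $f$ of $e$, the part of $f$ beyond $p(e,f)$ leaves
through one of the two halves of $N$ and does not return.  Erase
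$R(e,f)$, and replace it by a lane in that half, running from the common
vertex of $e$ and $f$ to $p(e,f)$.  Draw the lanes as in
Lemma~\ref{le:lanes}.  Each new edge is a simple arc, and no other edge is
changed.

Two lanes that start at the same end of $e$ do not cross.  If $f$ is a
partner at $u$ and $g$ is a partner at $v$, then their lanes cross exactly
when they are in the same half of $N$ and the points
\[ u,\quad p(e,g),\quad p(e,f),\quad v \]
occur in this order along $e$.  In that case we say that $\{f,g\}$ is a
\dfn{conflict} on $e$.  The rungs that remain in $D_e$ are those of the
edges independent of $e$.  So we have
\begin{equation}
\label{eq:change}
\wt(D_e)-\wt(D)=L(e)+K(e)-Z(e), \tag{$**$}
\end{equation}
where
\begin{itemize}
\item $L(e)$ is the total weight of the crossings between lanes and
rungs;
\item $K(e)$ is the total weight of the crossings between two lanes, of
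which there is one for each conflict on $e$;
\item $Z(e)$ is the total weight of the crossings of $D$ that lie on at
least one of the arcs $R(e,f)$.
\end{itemize}

\subsection{The averaging argument}
The following is the main result of the section.

\begin{prop}
\label{pr:average}
For every drawing $D$ one has
\[ \sum_{e}\bigl(\wt(D_e)-\wt(D)\bigr)\leq -2\lambda\adj(D), \]
where the sum is over all edges of $G$.
\end{prop}

The idea is that the cost of rerouting $f$ along $e$ is recovered when $e$
is rerouted along $f$.  To keep track of this, define a \dfn{flag} to be a
triple $(e,f,x)$ in which $e$ and $f$ are partners and $x\in R(f,e)$ is a
crossing of $e$ with some edge $h\neq f$.  The flag is \dfn{outer} if $h$ is
independent of $e$, and \dfn{inner} if $h$ is adjacent to $e$.  Its
\dfn{value} is given by the following table:

\medskip

\begin{center}
\renewcommand{\arraystretch}{1.3}
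\begin{tabular}{l|c|c}
 & $h$ independent of $f$ & $h$ adjacent to $f$ \\
\hline
outer & $1$ & $\lambda$ \\
inner & $\lambda$ & $\lambda/2$
\end{tabular}
\end{center}

\medskip

\noindent
Let $V_{\rm out}$ and $V_{\rm in}$ be the total values of the outer and inner
flags.  Also, let $t$ be the number of pairs $(f,x)$ such that $x$ is a
crossing of two independent edges $e$ and $h$, both of these are partners
of $f$, and $x$ lies on both $R(f,e)$ and $R(f,h)$.

\begin{lemma}
\label{le:L}
$\sum_e L(e)\leq V_{\rm out}$.
\end{lemma}

\begin{proof}
A crossing counted by $L(e)$ is between the lane of a partner $f$ and the
rung through some $x\in A(e,f)$.  The rung belongs to an edge $h$
independent of $e$.  By (\ref{eq:contain}), the triple $(e,f,x)$ is an outer
flag.  The new crossing is between $f$ and $h$, so its weight is the value
of this flag.  Different crossings give different flags.
\end{proof}

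\begin{lemma}
\label{le:Z}
$\sum_f Z(f)\geq V_{\rm out}+V_{\rm in}+(1-2\lambda)t+2\lambda\adj(D)$.
\end{lemma}

\begin{proof}
Fix $f$.  The crossings on $f$ that are counted by $Z(f)$ are exactly the
adjacent crossings on $f$.  As $f$ varies these contribute
$2\lambda\adj(D)$.

Now let $x$ be a crossing counted by $Z(f)$ that is not on $f$.  Say that
$x$ is a crossing of $e$ and $h$, where $e$ is a partner of $f$ and
$x\in R(f,e)$.  The flags ending in $(f,x)$ are $(e,f,x)$ and possibly
$(h,f,x)$.  Every flag arises in this way, so it suffices to compare their
values with the weight of $x$.  There are three cases.
\begin{enumerate}[(1)]
\item If $h$ is independent of $f$ then there is only one flag, and its
value equals the weight of $x$.
\item If $h$ is adjacent to both $f$ and $e$, then $x$ has weight $\lambda$
and there are at most two flags, each of value $\lambda/2$.
\item If $h$ is adjacent to $f$ and independent of $e$, then $x$ has weight
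$1$ and there are at most two flags, each of value $\lambda$.  This leaves
a surplus of at least $1-2\lambda\geq 0$.
\end{enumerate}
Every pair counted by $t$ falls under case (3), and the inequality
follows.
\end{proof}

It remains to pay for the conflicts.  The next lemma is the only place
where the sphere is treated differently from other surfaces.

\begin{lemma}
\label{le:parity}
Let $S=S^2$, and let $\{f,g\}$ be a conflict on $e=uv$, with $f$ incident to
$u$ and $g$ incident to $v$.  Assume that $f$ and $g$ are independent.  Then
at least one of the following holds:
\begin{enumerate}[(i)]
\item $f$ crosses $A(e,g)$ at a point other than $p(e,f)$;
\item $g$ crosses $A(e,f)$ at a point other than $p(e,g)$;
\item $R(e,f)$ crosses $R(e,g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=p(e,f)$ and $q=p(e,g)$, so that $A(e,f)=e[u,p]$ and
$A(e,g)=e[q,v]$.  Suppose that none of (i)--(iii) holds.  Then the closed
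curves
\[ C=R(e,f)\cup e[u,p]\quad\text{and}\quad C'=R(e,g)\cup e[q,v] \]
meet exactly in the arc $e[q,p]$.

We may assume that the two lanes are in $N^+$.  This means that $R(e,f)$
and $R(e,g)$ both arrive at their final points, $p$ and $q$, from $N^-$.
Push the arc $e[q,v]$ of $C'$ slightly into $N^+$, keeping $v$ fixed and
extending $R(e,g)$ across $e$ to meet it.  The resulting closed curve
crosses $C$ transversely at $q$ and meets it nowhere else.  This is
impossible, since two transverse closed curves on the sphere cross an
even number of times.
\end{proof}

\begin{lemma}
\label{le:K}
$\sum_e K(e)\leq V_{\rm in}+(1-2\lambda)t$.
\end{lemma}

\begin{proof}
Let $\{f,g\}$ be a conflict on $e$.  Assign to it all flags $(e,f,x)$ in
which $x$ is a crossing of $e$ with $g$, and all flags $(e,g,x)$ in which $x$
is a crossing of $e$ with $f$.  These flags are inner.  Also assign to it
all pairs $(e,x)$ counted by $t$ in which $x$ is a crossing of $f$ with $g$,
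and give each such pair the value $1-2\lambda$.  Nothing is assigned to two
different conflicts.  So it is enough to show that the total value
assigned to the conflict is at least the weight of a crossing between $f$
and $g$.

By the definition of a conflict, $p(e,g)\in A(e,f)$ and $p(e,f)\in A(e,g)$.
It follows from (\ref{eq:contain}) that
\[ \bigl(e,f,p(e,g)\bigr)\quad\text{and}\quad \bigl(e,g,p(e,f)\bigr) \]
are flags, and both are assigned to the conflict.  If $f$ and $g$ are
adjacent then each has value $\lambda/2$, and together they give the
required $\lambda$.  If $f$ and $g$ are independent then each has value
$\lambda$, and this is enough when $\lambda=\frac12$.

In the remaining case $f$ and $g$ are independent, $S=S^2$, and
$\lambda=\frac13$.  Apply Lemma~\ref{le:parity}.  If (i) or (ii) holds, then
(\ref{eq:contain}) gives a third flag of value $\frac13$.  If (iii) holds,
we get a pair counted by $t$, of value $1-2\lambda=\frac13$.  Either way the
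total is at least $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:average}]
Sum (\ref{eq:change}) over all edges, and apply Lemmas~\ref{le:L},
\ref{le:Z} and \ref{le:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weights}]
Weights of drawings are nonnegative multiples of $\lambda$, so there is a
drawing of $G$ of minimum weight.  By Proposition~\ref{pr:average}, a
drawing $D$ with $\adj(D)>0$ satisfies $\wt(D_e)<\wt(D)$ for some edge $e$.
Hence a drawing of minimum weight has no adjacent crossings.  Its weight
is then its total number of crossings, which is at least $\cro_S(G)$.
This proves that $\cro_S(G)\leq \wt(D)$ for every $D$.  If $\adj(D)>0$ then
$D$ does not have minimum weight, and so the inequality is strict.
\end{proof}


\begin{thebibliography}{CKPPT}

\bibitem[CDD]{CDD}
\'E. Colin de Verdi\`ere, V. Despr\'e, and L. Dubois,
\emph{Untangling graphs on surfaces},
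Proceedings of the ACM--SIAM Symposium on Discrete Algorithms (SODA),
2024.

\bibitem[CKPPT]{CKPPT}
\'E. Colin de Verdi\`ere, V. Kalu\v{z}a, P. Pat\'ak, Z. Pat\'akov\'a, and
M. Tancer,
\emph{A direct proof of the strong Hanani--Tutte theorem on the
projective plane},
J. Graph Algorithms Appl. \textbf{21} (2017), 939--981.

\bibitem[D]{D}
L. Dubois,
\emph{A homotopic Kuratowski theorem},
preprint, 2026, arXiv:2611.28401.

\bibitem[FK]{FK}
R. Fulek and J. Kyn\v{c}l,
\emph{Counterexample to an extension of the Hanani--Tutte theorem on the
surface of genus $4$},
Combinatorica \textbf{39} (2019), 1267--1279; arXiv:1709.00508.

\bibitem[FPS]{FPS}
R. Fulek, M. J. Pelsmajer, and M. Schaefer,
\emph{Strong Hanani--Tutte for the torus},
37th International Symposium on Computational Geometry (SoCG), 2021;
arXiv:2009.01683.

\bibitem[FPS\v{S}]{FPSS}
R. Fulek, M. J. Pelsmajer, M. Schaefer, and D. \v{S}tefankovi\v{c},
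\emph{Adjacent crossings do matter},
J. Graph Algorithms Appl. \textbf{16} (2012), 759--782.

\bibitem[H]{H}
H. Hanani,
\emph{\"Uber wesentlich unpl\"attbare Kurven im dreidimensionalen Raume},
Fund. Math. \textbf{23} (1934), 135--142.

\bibitem[PT]{PT}
J. Pach and G. T\'oth,
\emph{Thirteen problems on crossing numbers},
Geombinatorics \textbf{9} (2000), 194--207.

\bibitem[PSSt]{PSSt}
M. J. Pelsmajer, M. Schaefer, and D. Stasi,
\emph{Strong Hanani--Tutte on the projective plane},
SIAM J. Discrete Math. \textbf{23} (2009), 1317--1323.

\bibitem[PS\v{S}]{PSS}
M. J. Pelsmajer, M. Schaefer, and D. \v{S}tefankovi\v{c},
\emph{Removing independently even crossings},
SIAM J. Discrete Math. \textbf{24} (2010), 379--393.

\bibitem[S1]{S1}
M. Schaefer,
\emph{Hanani--Tutte and related results},
Geometry---Intuitive, Discrete, and Convex, Bolyai Soc. Math. Stud.
\textbf{24}, J\'anos Bolyai Math. Soc., Budapest, 2013, 259--299.

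\bibitem[S2]{S2}
M. Schaefer,
\emph{The graph crossing number and its variants: a survey},
Electron. J. Combin., Dynamic Survey 21.

\bibitem[T]{T}
W. T. Tutte,
\emph{Toward a theory of crossing numbers},
J. Combinatorial Theory \textbf{8} (1970), 45--53.

\end{thebibliography}

\end{document}
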